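\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\ct}{\operatorname{ct}}

\title{On the characteristic roots\\ of sums of constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A constant term sequence has the form $\ct[P(\bx)^n Q(\bx)]$ for Laurent
polynomials $P$ and $Q$ over $\QQ$. Bostan, Straub and Yurkevich proved that
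a C-finite sequence is a linear combination of $r$ such sequences exactly
when its characteristic roots are rational and at most $r$ in number. We give
a short proof that uses only the identity $G(\bx)^p = G(\bx^p)$ over $\FF_p$
and greatest common divisors of polynomials. The proof locates the
characteristic roots among the numbers $\ct[P]$, and it extends to every
field of coefficients.
\end{abstract}

\section{Introduction}

A recurrence can conceal the arithmetic of the sequence that it defines. The
central Delannoy numbers $1, 3, 13, 63, \ldots$, for instance, obey
\[
  (n+1) D(n+1) = 3(2n+1) D(n) - n D(n-1),
\]
and it is not apparent that the division by $n+1$ is always exact. This
becomes obvious from the formula
\[
  D(n) = \ct\bigl[(x^{-1} + 3 + 2x)^n\bigr],
\]
in which $\ct$ extracts the coefficient of the monomial $1$ from a Laurent
polynomial. Formulas of this kind also yield congruences modulo primes
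\cite{RZ14,SvS15,HS22}, so one would like to know when they exist.

\begin{definition}
Let $\bx$ be a finite tuple of variables. For $P, Q \in \QQ[\bx^{\pm1}]$, the
sequence $(\ct[P^n Q])_{n \geq 0}$ is called a \emph{constant term}.
\end{definition}

A rational factor can be absorbed into $Q$, and unused variables do no harm.
The $r$-term $\QQ$-linear combinations of constant terms are therefore the
sequences
\begin{equation}\label{eq:sum}
  A(n) = \sum_{i=1}^r \ct[P_i^n Q_i],
  \qquad P_i, Q_i \in \QQ[\bx^{\pm1}].
\end{equation}

\begin{question}\label{q:main}
Given a sequence satisfying a linear recurrence, how can one tell whether it
has a representation \eqref{eq:sum}?
\end{question}

The case $r = 1$, $Q_1 = 1$ goes back to Zagier \cite[Question~2]{Zag18} and
Gorodetsky \cite{Gor23}, and Straub \cite[Question~5.1]{Str22} asked whether
the Fibonacci numbers are a constant term. For recurrences with polynomial
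coefficients the problem is recorded as open in \cite{Str25}. For constant
coefficients it was solved by Bostan, Straub and Yurkevich \cite{BSY23}.

To state their result, let $N$ be the shift on sequences, so that
$NA(n) = A(n+1)$. A polynomial $h(t)$ \emph{annihilates} $A$ if
$h(N)A(n) = 0$ for all $n \geq 0$. For a sequence $A$ of rational numbers,
the annihilating polynomials form an ideal of $\QQ[t]$, and $A$ is
\emph{C-finite} if this ideal is nonzero. Its monic generator is then the
\emph{minimal polynomial} of $A$, and the roots of that polynomial are the
\emph{characteristic roots}. As in \cite{BSY23}, the root $0$ is counted like
any other.

\begin{theorem}[{\cite[Theorem~1.6]{BSY23}}]\label{thm:main}
For a C-finite sequence $A$ and an integer $r \geq 1$, the following are
equivalent.
\begin{enumerate}
  \item[(a)] $A$ is an $r$-term $\QQ$-linear combination of constant terms.
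  \item[(b)] The characteristic roots of $A$ are all rational, and at most
  $r$ of them are distinct.
\end{enumerate}
\end{theorem}

The substance of the theorem is that (a) implies (b). The proof in
\cite{BSY23}, which is the only one we know of, has three stages. The first
shows that the roots are rational. It introduces the separable part of a
sequence, follows the action of Frobenius on the roots in
$\overline{\FF}_p$, and then invokes Minton's theorem that the C-finite
sequences satisfying Gauss congruences are the trace sequences \cite{Min14}
(see also \cite{BHS18}). The second stage settles $r = 1$ by comparing
exponential polynomials, and the third is an induction on $r$.

We replace all three stages by a direct proof of the following statement,
which gives the rationality and the number of the roots at once.

\begin{proposition}\label{prop:roots}
If the sequence \eqref{eq:sum} is C-finite, then each of its characteristic
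roots is one of the numbers $c_1 = \ct[P_1], \ldots, c_r = \ct[P_r]$.
\end{proposition}

The idea is to write down a recurrence for $A$ modulo a large prime $p$,
namely the one given by
\begin{equation}\label{eq:h}
  h(t) = (t - c_1)^{p} (t - c_2)^{p^2} \cdots (t - c_r)^{p^r}.
\end{equation}
Because the exponents are distinct powers of $p$, the factors act
independently on the initial values of $A$, and the $i$-th factor removes the
$i$-th summand of \eqref{eq:sum}. A greatest common divisor with the minimal
polynomial then bounds the exponents independently of $p$.

Several ingredients are not ours. Lemma~\ref{lem:ct} is the standard
computation behind Lucas congruences for constant terms. Versions of it
appear in \cite{RZ14}, \cite[Section~2]{HS22}, \cite[Lemma~3.1]{BSY23} and
\cite{Str25}. From \cite{BSY23} we take the strategy of reducing modulo all
large primes and the construction showing that (b) implies (a). The case
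$r = 1$ of Proposition~\ref{prop:roots} also emerges there, in the proof of
\cite[Proposition~1.4]{BSY23}, once rationality has been obtained from
Minton's theorem. Our contribution is the argument based on \eqref{eq:h}. No
result of these papers is assumed below.

\medskip

Sections~\ref{sec:ann} and~\ref{sec:cong} each contain one elementary lemma,
the first on recurrences and the second on constant terms. We combine them in
Section~\ref{sec:proof} to prove Proposition~\ref{prop:roots} and
Theorem~\ref{thm:main}. Section~\ref{sec:fields}, on which nothing else
depends, extends both results to arbitrary fields.

\medskip

The letter $p$ is reserved for primes, and $\FF_p = \ZZ/p\ZZ$. Rational
numbers with denominator prime to $p$ are reduced modulo $p$ in the usual
way.

\section{Annihilating polynomials}\label{sec:ann}

Once a sequence satisfies one recurrence, a second one only needs to be
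checked on a fixed number of initial values, however large its order.

\begin{lemma}\label{lem:gcd}
Let $A$ be a sequence in a field $K$, annihilated by a monic $f \in K[t]$ of
degree $d$. If $h \in K[t]$ satisfies $h(N)A(n) = 0$ for $0 \leq n < d$, then
$\gcd(f,h)$ annihilates $A$.
\end{lemma}

\begin{proof}
The sequence $h(N)A$ is annihilated by $f$ and begins with $d$ zeros, so it
is zero. Thus $f$ and $h$ both annihilate $A$, and by B\'ezout's identity so
does $\gcd(f,h)$.
\end{proof}

\section{Constant terms modulo a prime}\label{sec:cong}

For a Laurent polynomial $F$, we write $\deg(F)$ for the least integer
$e \geq 0$ such that all exponents occurring in $F$ lie between $-e$ and $e$.

\begin{lemma}\label{lem:ct}
If $F_0, \ldots, F_r \in \FF_p[\bx^{\pm1}]$ all have degree less than $p$,
then
\[
  \ct\bigl[F_0 F_1^{p} F_2^{p^2} \cdots F_r^{p^r}\bigr]
  = \ct[F_0] \ct[F_1] \cdots \ct[F_r].
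\]
\end{lemma}

\begin{proof}
For any $G \in \FF_p[\bx^{\pm1}]$, all exponents in $G(\bx)^p = G(\bx^p)$ are
multiples of $p$. No nonconstant monomial of $F_0$ has this property, so
\[
  \ct[F_0 G^p] = \ct[F_0] \ct[G].
\]
Apply this with $G = F_1 F_2^{p} \cdots F_r^{p^{r-1}}$ and repeat.
\end{proof}

\begin{example}
It matters that the powers of $p$ are distinct. Let $p$ be odd and
$F = x + x^{-1}$, so that $\ct[F] = 0$. Over $\FF_p$ the lemma gives
$\ct[F^p F^{p^2}] = 0$, whereas $\ct[F^p F^p] = \ct[F^2] = 2$.
\end{example}

\section{C-finite sums of constant terms}\label{sec:proof}

We first locate the characteristic roots and then deduce the classification.

\begin{proof}[Proof of Proposition~\ref{prop:roots}]
Let $f$ be the minimal polynomial of $A$ and let $d$ be its degree. It
suffices to show that
\begin{equation}\label{eq:u}
  u(t) = (t - c_1)^d (t - c_2)^d \cdots (t - c_r)^d
\end{equation}
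annihilates $A$, because then $f$ divides $u$.

Let $p$ be a prime that divides no denominator in $f$, the $P_i$ or the
$Q_i$, and that exceeds $\deg(P_i)$ and $\deg(P_i^n Q_i)$ for all $i$ and all
$0 \leq n < d$. Only finitely many primes are excluded. By \eqref{eq:sum},
the whole sequence $A$ can be reduced modulo $p$.

Let $h$ be the polynomial \eqref{eq:h}. The shift $N$ acts on
$\ct[P_i^n Q_i]$ by inserting a factor $P_i$. For $0 \leq n < d$,
Lemma~\ref{lem:ct} therefore gives
\begin{equation}\label{eq:key}
\begin{aligned}
  h(N)A(n)
  &= \sum_{i=1}^r \ct\Bigl[P_i^n Q_i \prod_{j=1}^r (P_i - c_j)^{p^j}\Bigr] \\
  &\equiv \sum_{i=1}^r \ct[P_i^n Q_i] \prod_{j=1}^r (c_i - c_j) = 0 \pmod{p},
\end{aligned}
\end{equation}
since in each product the factor with $j = i$ vanishes.

By Lemma~\ref{lem:gcd}, the reduction of $A$ is annihilated by $\gcd(f,h)$,
computed in $\FF_p[t]$. This polynomial divides $h$ and has degree at most
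$d$. Hence it is a product of at most $d$ factors of the form $t - c_j$, and
so it divides $u$ in $\FF_p[t]$. Consequently,
\[
  u(N)A(n) \equiv 0 \pmod{p} \qquad \text{for all $n \geq 0$.}
\]
For each $n$, the left-hand side is a rational number that does not depend on
$p$. Its numerator is divisible by infinitely many primes, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $c_1, \ldots, c_r$ are rational, Proposition~\ref{prop:roots} shows
that (a) implies (b).

Now assume (b). Summands with $Q_i = 0$ are allowed in \eqref{eq:sum}, so we
may suppose that $A \neq 0$, and it is enough to use at most $r$ constant
terms. The minimal polynomial is $f = \prod_{i=1}^s (t - \lambda_i)^{m_i}$
with distinct $\lambda_i \in \QQ$ and $1 \leq s \leq r$. The polynomials
$f_i = f/(t - \lambda_i)^{m_i}$ have no common factor, so
$\sum_i v_i f_i = 1$ for some $v_i \in \QQ[t]$. Thus $A$ is the sum of the
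$s$ sequences $v_i(N) f_i(N) A$, the $i$-th of which is annihilated by
$(t - \lambda_i)^{m_i}$.

It remains to see that a rational sequence $B$ annihilated by
$(t - \lambda)^m$, with $\lambda \in \QQ$, is a constant term. Put
$b_k = (N - \lambda)^k B(0)$, so that $b_k = 0$ for $k \geq m$. Expanding
$N^n = (\lambda + (N - \lambda))^n$ gives
\[
  B(n) = \sum_{k=0}^{n} \binom{n}{k} \lambda^{n-k} b_k
       = \ct\Bigl[(\lambda + x)^n \sum_{k=0}^{m-1} b_k x^{-k}\Bigr].
\]
With $0^0 = 1$, this includes the case $\lambda = 0$.
\end{proof}

\begin{example}\label{ex:fib}
The Fibonacci and Lucas numbers have minimal polynomial $t^2 - t - 1$, which
has no rational root. We thus recover from \cite{BSY23} that neither sequence
has the form \eqref{eq:sum}. The sequence $2^n + 3^n$ does have this form,
and by Proposition~\ref{prop:roots} every such representation involves a
$P_i$ with constant term $2$ and another with constant term $3$.
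\end{example}

\section{An analog over arbitrary fields}\label{sec:fields}

The definitions of the introduction make sense over any field $K$, and the
same argument applies there.

\begin{proposition}\label{prop:fields}
Theorem~\ref{thm:main} and Proposition~\ref{prop:roots} remain true if $\QQ$
is replaced by an arbitrary field $K$ and ``rational'' is read as ``in $K$''.
\end{proposition}

\begin{proof}
The proof that (b) implies (a) needs no change. For the rest it suffices to
prove the following claim: if a sequence \eqref{eq:sum} over $K$ is
annihilated by a monic $f \in K[t]$ of degree $d$, not necessarily minimal,
then it is annihilated by the polynomial $u$ in \eqref{eq:u}.

Suppose first that $K$ has characteristic $p$. Let $q > 1$ be a power of $p$
exceeding $\deg(P_i)$ and $\deg(P_i^n Q_i)$ for all $i$ and all
$0 \leq n < d$. Taking the $q$-th power of a Laurent polynomial multiplies
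its exponents by $q$ and raises its coefficients to the $q$-th power. Hence
$\ct[F G^q] = \ct[F] \ct[G]^q$ whenever $\deg(F) < q$. So Lemma~\ref{lem:ct}
holds over $K$ with $q$ in place of $p$ and with right-hand side
$\prod_{j=0}^r \ct[F_j]^{q^j}$. For $h = \prod_{j=1}^r (t - c_j)^{q^j}$ and
$0 \leq n < d$, the computation \eqref{eq:key} becomes
\[
  h(N)A(n) = \sum_{i=1}^r \ct[P_i^n Q_i] \prod_{j=1}^r (c_i - c_j)^{q^j} = 0.
\]
As before, $\gcd(f,h)$ annihilates $A$ and divides $u$, which proves the
claim.

Now let $K$ have characteristic $0$, and suppose that $a = u(N)A(n)$ is
nonzero for some $n$. Let $R$ be the subring of $K$ generated by $1/a$ and
the coefficients of $f$, the $P_i$ and the $Q_i$, and let $\mathfrak{m}$ be a
maximal ideal of $R$. A field that is finitely generated as a ring is finite
\cite[Chapter~7, Exercise~6]{AM69}, so $R/\mathfrak{m}$ has positive
characteristic. The claim for $R/\mathfrak{m}$ gives $a \in \mathfrak{m}$,
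which is impossible because $a$ is a unit of $R$.
\end{proof}

\begin{example}
Binet's formula writes the Fibonacci numbers as a sum of two constant terms
over $\QQ(\sqrt{5})$. By Proposition~\ref{prop:fields}, they are not a single
constant term even if $P$ and $Q$ may have complex coefficients.
\end{example}

\end{document}
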